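\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\su{\subseteq}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bP{{\mathbb P}}
\def\bF{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\vol}{vol}
\newcommand{\stab}{\mathrm{Stab}_{div}(S)}

\begin{document}

\title{Negative Curves and the Bogomolov Inequality for Bridgeland Stable Objects on Surfaces}
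\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smooth projective surfaces on which the Bogomolov inequality holds for Bridgeland stable objects, with respect to the stability conditions defined by divisors.
If every curve of negative self-intersection is a $(-1)$-curve or a $(-2)$-curve, then all stable objects of nonzero rank satisfy the inequality.
On any other surface, every Chern character of nonzero rank belongs to an object that is stable for one of these stability conditions.
We also prove an asymptotically sharp replacement for the inequality, valid for semistable objects on all surfaces, whose correction term comes from a Zariski decomposition.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective surface. The basic numerical constraint on a slope-stable sheaf $E$ of rank $r$ on $S$ is the Bogomolov inequality
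$$ \Delta(E):=c_1(E)^2-2r\ch_2(E)\geq0. $$
Arcara and Bertram \cite{AB} used it to attach a Bridgeland stability condition $\sigma_{D,H}$ to each pair of $\bR$-divisors $D,H$ with $H$ ample. We write $\stab$ for the set of these stability conditions. They produce many stable objects that are not slope-stable sheaves, and one would like to know what their Chern characters can be.

Call an integral curve $C\su S$ \emph{negative} if $C^2<0$. A line bundle on a negative curve is stable for suitable $\sigma_{D,H}$ and has $\Delta<0$, so the inequality can fail in rank $0$. Arcara and Miles \cite{AM} showed that negative curves also affect objects of nonzero rank. They proved that line bundles are stable throughout $\stab$ exactly when $S$ has no negative curves, and they conjectured that negative curves account for all instability of line bundles. M\"akel\"a \cite{Makela} has recently proved this conjecture, with ``curve'' read as ``effective divisor''. We ask how negative curves affect stable objects of arbitrary class.

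\begin{que}\label{mainque}
On which surfaces do Bridgeland stable objects of nonzero rank satisfy the Bogomolov inequality, and what takes its place on the others?
\end{que}

Our main theorem answers the first half. As usual, a $(-n)$-curve is a smooth rational curve of self-intersection $-n$.

\begin{thm}\label{mainthm}
\mbox{}
\begin{itemize}
\item[$(1)$]
Suppose that every negative curve on $S$ is a $(-1)$-curve or a $(-2)$-curve. If $E$ is stable for some $\sigma\in\stab$ and has nonzero rank, then $\Delta(E)\geq0$. The stable objects with $\Delta<0$ are shifts of sheaves supported on negative curves, and they have $\Delta=-1$ or $\Delta=-2$.
\item[$(2)$]
Suppose that $S$ contains any other negative curve. Then for every class $v\in\ch(K(S))$ of nonzero rank, there are a $\sigma\in\stab$ and a $\sigma$-stable object with numerical Chern character $v$.
\end{itemize}
\end{thm}

For example, the inequality holds on the Hirzebruch surface $\bF_n$ for $n\leq2$, while for $n\geq3$ every class of nonzero rank occurs. In part (1) there may be infinitely many negative curves, in any configuration, and $S$ may have any Kodaira dimension. In part (2) the stability condition depends on $v$.

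Our second theorem says where the objects of part (2) can live, and answers the second half of Question \ref{mainque}. The heart $\cA_{D,H}$ and the slope $\beta$ are recalled in Section \ref{BSCs}.

\begin{thm}\label{volthm}
Let $S$ be arbitrary, and let $E\in\cA_{D,H}$ be $\sigma_{D,H}$-semistable of rank $r$ and finite slope $\beta$. Then
$$ \xi(E):=c_1(E)-r(D+\beta H) $$
is pseudoeffective. If $\xi(E)=P+N$ is its Zariski decomposition, then
$$ \Delta(E)\geq N^2. $$
Equivalently, $\vol(\xi(E))\geq r^2(1+\beta^2)H^2$.
\end{thm}

Thus $E$ can violate the Bogomolov inequality only if $\xi(E).C<0$ for a negative curve $C$. Proposition \ref{sharp} shows that Theorem \ref{volthm} is asymptotically sharp on every surface.

Theorem \ref{mainthm} turns statements about negative curves into statements about a single Chern character. The weak SHGH conjecture predicts that all negative curves on a very general blow-up of $\bP^2$ are $(-1)$-curves. These surfaces have no $(-2)$-curves \cite{deFernex}, and the class $(1,0,1)$ has $\Delta=-2$. We obtain the following reformulation, although we do not prove the conjecture itself.

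\begin{cor}
Let $S$ be the blow-up of $\bP^2$ at very general points. The weak SHGH conjecture holds for $S$ if and only if no object with Chern character $(1,0,1)$ is stable for any $\sigma\in\stab$.
\end{cor}

Bayer, Macr\`i and Toda \cite{BMT} and Bayer, Macr\`i and Stellari \cite[Theorem 3.5]{BMS} proved that semistable objects satisfy $\Delta+c_H(H.\ch_1^D)^2\geq0$ for a constant $c_H$, which can be taken to be $0$ when $S$ has no negative curves. On K3 and del Pezzo surfaces, Theorem \ref{mainthm}(1) can be read off from Riemann--Roch and a bound on $\Ext^2(E,E)$ (see \cite{BriK3} for the K3 case). On a general surface that group can be large, so we compare $\chi(E,E)$ with the Euler characteristic of a subquotient of $E$. The difference involves only sheaves on negative curves.

Several of our tools come from earlier work. The induction along walls is that of \cite{BMT,BMS}. For a line bundle, the class $\xi$ and the reverse triangle inequality already appear in \cite{Makela}, and the data we attach to a slope in Section \ref{center} is an instance of a reduced central charge in the sense of Li \cite{Li}. The removal of sheaves on $(-2)$- and $(-1)$-curves at a wall is modeled on Bayer--Macr\`i \cite{BMMMP} and Nakajima--Yoshioka \cite{NY}.

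Section \ref{BSCs} fixes notation and lists the results that we quote. Section \ref{prelims} gives stability criteria for three kinds of sheaves. We prove Theorem \ref{volthm} in Section \ref{semistable}, and the two parts of Theorem \ref{mainthm} in Section \ref{stable}.

\section{Bridgeland stability conditions}\label{BSCs}

We refer to \cite{Bri} for the general theory and to \cite{MS} for surfaces. Divisor classes and Chern characters are taken up to numerical equivalence. We write $r(E)$ for the rank of $E$, and $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$.

\subsection{Stability conditions defined by divisors}

Let $D,H$ be $\bR$-divisors with $H$ ample. Put $\ch^D=e^{-D}\ch$, and call
$$ d(E):=H.\ch_1^D(E) $$
the \emph{degree} of $E$. Let $\cT$ be the extension closure of the torsion sheaves and the $\mu_H$-stable sheaves with $d>0$, and let $\cF$ be the extension closure of the $\mu_H$-stable sheaves with $d\leq0$. The stability condition $\sigma_{D,H}$ has heart $\cA=\cA_{D,H}=\langle\cF[1],\cT\rangle$. Its central charge and slope are
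$$ \cZ(E)=-\ch_2^D(E)+\frac{H^2}{2}r(E)+i\,d(E),
\qquad
\beta(E)=\frac{\ch_2^D(E)-r(E)H^2/2}{d(E)}, $$
with $\beta=\infty$ when $d=0$. The heart depends only on the ray of $H$ and, once $H$ is chosen, on the number $D.H$.

We use the following standard results.
\begin{itemize}
\item
The $\sigma_{D,H}$ satisfy the support property and vary continuously with $(D,H)$ \cite[Theorem 6.10]{MS}. For a fixed object, stability is therefore open and semistability is closed. The semistable objects of a given slope form an Abelian category of finite length, whose simple objects are the stable ones.
\item
Every semistable object satisfies \cite[Theorem 6.13]{MS}
\begin{equation}\label{weakBG}
d(E)^2\geq2H^2\,r(E)\ch_2^D(E).
\end{equation}
\item
Tensoring with a line bundle $L$ takes $\sigma_{D,H}$-stable objects to $\sigma_{D+L,H}$-stable objects \cite[Section 3]{AM}. It does not change $\Delta$.
\end{itemize}

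\begin{lem}\label{larget}
Let $D,H$ be rational, and let $E\in\cA$ be $\sigma_{D,tH}$-semistable for all $t\gg0$. Then either $E$ is a torsion sheaf, or $r(E)\neq0$ and $\Delta(E)\geq0$.
\end{lem}

\begin{proof}
By \cite[Lemma 6.18]{MS}, $E$ is a torsion sheaf, a $\mu_H$-semistable torsion-free sheaf, or a complex with $H^{-1}(E)$ $\mu_H$-semistable and $H^0(E)$ of finite length. In the last case $\Delta(E)\geq\Delta(H^{-1}(E))$. Now apply the Bogomolov inequality.
\end{proof}

\subsection{The class $\xi$}\label{center}

Fix $\sigma_{D,H}$ and a real number $\beta$, and put
$$ B=D+\beta H,\qquad \rho=(1+\beta^2)H^2. $$
In the picture of nested semicircular walls \cite{Maciocia}, these record the center and the radius of the wall through $\sigma_{D,H}$. Expanding $\ch^B$, we see that an object $E$ of positive degree has slope $\beta$ exactly when $\ch_2^B(E)=\rho\,r(E)/2$. On such objects $\xi(E)=\ch_1^B(E)$ is additive. Since $\Delta$ is unchanged by twisting,
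\begin{equation}\label{Deltaxi}
\Delta(E)=\xi(E)^2-\rho\,r(E)^2.
\end{equation}
By Riemann--Roch,
\begin{equation}\label{RR1}
\chi(E,E)=r(E)^2\chi(\cO_S)-\Delta(E).
\end{equation}
If $E$ and $T$ both have slope $\beta$ and $r(T)=0$, then $\ch_2(T)=B.c_1(T)$, and Riemann--Roch also gives
\begin{equation}\label{RR2}
\begin{aligned}
\chi(E,T)&=-\xi(E).c_1(T)-\tfrac12\,r(E)\,K_S.c_1(T),\\
\chi(T,E)&=-\xi(E).c_1(T)+\tfrac12\,r(E)\,K_S.c_1(T).
\end{aligned}
\end{equation}

\subsection{Zariski decompositions}

A pseudoeffective real class $\xi$ can be written uniquely as $P+N$, where $P$ is nef, $N$ is effective with negative definite support, and $P.N=0$. If $F$ is effective and $\xi-F$ is nef, then $F\geq N$. The volume $\vol(\xi)=P^2=\xi^2-N^2$ is continuous, and it is positive exactly in the interior of the pseudoeffective cone (see \cite{BKS} and \cite[Chapter 2]{Laz}). By \eqref{Deltaxi}, the two inequalities in Theorem \ref{volthm} are equivalent.

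The \emph{closed positive cone} consists of the classes $\xi$ with $\xi^2\geq0$ and $H.\xi\geq0$. These classes are pseudoeffective, and the Hodge Index Theorem shows that $\sqrt{\xi^2}$ is superadditive on this cone. Applying this to positive parts, we see that $\sqrt{\vol}$ is superadditive on the pseudoeffective cone.

\begin{lem}\label{monotone}
Let $\xi$ be pseudoeffective and $A$ nef. The negative parts $N$ of $\xi$ and $N'$ of $\xi+A$ satisfy $N^2\leq N'^2$.
\end{lem}

\begin{proof}
The class $\xi+A-N$ is nef, so $N'\leq N$ and hence $(N-N')^2\leq0$. Moreover, $N'^2=(\xi+A).N'\geq N.N'$. Therefore
$$ 0\geq N^2-2N.N'+N'^2\geq N^2-N'^2. \qedhere $$
\end{proof}

\section{Preliminaries on the stability of sheaves}\label{prelims}

Two observations are used throughout this section. First, an object $E\in\cA$ that is not stable has a proper stable subobject $F$ with $\beta(F)\geq\beta(E)$. Second, if $E$ is a sheaf, then the long exact cohomology sequence shows that $F$ is a sheaf and that the kernel of the sheaf map $F\to E$ lies in $\cF$. In particular, this kernel is torsion-free.

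\subsection{Sheaves of dimension one}

\begin{defi}
For a sheaf $T$ of dimension one, put $\nu(T)=\nu_D(T)=\ch_2^D(T)/d(T)$. We call $T$ \textbf{$\nu$-stable} if it is pure and $\nu(F)<\nu(T)$ for every nonzero proper subsheaf $F$.
\end{defi}

The slope of $T$ at $\sigma_{D,tH}$ is $\nu(T)/t$, and subsheaves of $T$ are subobjects in $\cA$. So a $\sigma_{D,tH}$-stable sheaf of dimension one is $\nu$-stable. Line bundles on integral curves are $\nu$-stable for all $D$ and $H$.

\begin{lem}\label{torsionstable}
A $\nu$-stable sheaf $T$ is $\sigma_{D,H}$-stable provided that
$$ H^2>\frac{d(T)^2}{H^2}+2\,|\ch_2^D(T)|. $$
In particular, $T$ is always $\sigma_{D,tH}$-stable for $t\gg0$.
\end{lem}

\begin{proof}
Let $F$ be a proper stable subobject. If $r(F)=0$, then $F$ is a subsheaf, and $\beta(F)<\beta(T)$. If $r(F)\geq1$, then $0<d(F)\leq d(T)$, and \eqref{weakBG} gives
$$ \ch_2^D(F)-\frac{H^2}2r(F)\leq\frac{d(T)^2}{2H^2}-\frac{H^2}2<-|\ch_2^D(T)|. $$
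Again $\beta(F)<\beta(T)$. For the last statement, note that scaling $H$ does not change the right-hand side of the hypothesis.
\end{proof}

\subsection{Slope-stable sheaves}

\begin{lem}\label{bundlestable}
Let $V$ be a $\mu_H$-stable torsion-free sheaf of rank $r$. Suppose that $\ch_1^D(V)$ is a positive multiple of $H$ and that $\beta(V)=0$. Suppose also that $2rH^2>\Delta(V)$, and that
\begin{equation}\label{gap}
2H.\bigl(r(F)c_1(V)-r\,c_1(F)\bigr)>\Delta(V)
\end{equation}
for every nonzero subsheaf $F$ such that $V/F$ does not have finite length. Then $V$ is $\sigma_{D,H}$-stable.
\end{lem}

\begin{proof}
Here $\rho=H^2$ and $\xi(V)=\ch_1^D(V)$. By \eqref{Deltaxi},
$$ d(V)=\sqrt{\rho\,(r^2\rho+\Delta(V))}\leq r\rho+\frac{\Delta(V)}{2r}. $$
Suppose that $F$ is a proper stable subobject with $\beta(F)\geq0$. Then $\ch_2^D(F)\geq\rho\,r(F)/2$, so $d(F)\geq\rho\,r(F)$ by \eqref{weakBG}. Let $I\su V$ be the image of the sheaf map $F\to V$. Its kernel has degree at most $0$, so
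$$ \rho\,r(F)\leq d(F)\leq d(I)\leq\frac{r(I)}{r}d(V)\leq\rho\,r(I)+\frac{\Delta(V)}{2r}. $$
Since $\Delta(V)/2r<\rho$, we get $r(F)=r(I)$, and hence $F=I$. The same chain of inequalities now gives $r(F)d(V)-r\,d(F)\leq\Delta(V)/2$. By \eqref{gap}, the nonzero sheaf $V/F$ has finite length. But then $\beta(F)<0$, a contradiction.
\end{proof}

\begin{remark}\label{Ostable}
The hypotheses hold for $V=\cO_S$ and $D=-H$. Thus $\cO_S$ is $\sigma_{-H,H}$-stable of slope $0$ for every ample $H$, as was shown in \cite{AB}.
\end{remark}

\subsection{Extensions}

The next lemma is a form of the usual construction of stable objects next to a wall (compare \cite[Lemma 5.9]{BMlocal}).

\begin{lem}\label{extension}
Assume that the class $D$ and the number $H^2$ are rational. Let $V$ be a sheaf of positive rank, and let $T_1,\ldots,T_k$ be sheaves of dimension one, all $\sigma_{D,H}$-stable of slope $0$. Suppose that each isomorphism class $T$ occurs at most $\ext^1(V,T)$ times among the $T_j$. Then there is an extension
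$$ 0\to T_1\oplus\cdots\oplus T_k\to E\to V\to0 $$
that is $\sigma_{D,tH}$-stable for all $t<1$ close enough to $1$.
\end{lem}

\begin{proof}
Choose the extension so that, for each isomorphism class $T$, its components in $\Ext^1(V,T)$ are linearly independent. Then $\Hom(E,T_j)=0$ for all $j$. The sheaf $E$ lies in the category $\cP$ of $\sigma_{D,H}$-semistable objects of slope $0$, and $V$ is its only simple quotient. Since $V$ occurs once as a composition factor, every proper subobject of $E$ in $\cP$ has rank $0$.

Write $\beta_t$ for the slope at $\sigma_{D,tH}$, and take $1/2<t<1$. Then $\beta_t(E)>0$. Suppose that $F$ is a proper $\sigma_{D,tH}$-stable subobject with $\beta_t(F)\geq\beta_t(E)$. Since $\beta_1(F)\leq0$, we have $d(F)>0$ and
\begin{equation}\label{squeeze}
\frac{t^2H^2}{2}r(F)<\ch_2^D(F)\leq\frac{H^2}{2}r(F).
\end{equation}
Hence $r(F)>0$, and \eqref{weakBG} gives $r(F)\leq2d(E)/H^2$. The function $\ch_2^D-rH^2/2$ takes a discrete set of values. So for $t$ close to $1$, the second inequality in \eqref{squeeze} is an equality. Then $F$ is a proper subobject of $E$ in $\cP$ of positive rank, which is impossible.
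\end{proof}

\section{The inequality for semistable objects}\label{semistable}

\subsection{Proof of Theorem \ref{volthm}}

We say that an object $E\in\cA$ of positive degree satisfies $(\star)$ at a stability condition if
\begin{equation}\tag{$\star$}
\xi(E)\text{ is pseudoeffective and }\vol(\xi(E))\geq\rho\,r(E)^2,
\end{equation}
where $\xi$ and $\rho$ are computed from the slope of $E$. Because $\sqrt{\vol}$ is superadditive, a semistable object satisfies $(\star)$ whenever its Jordan--H\"older factors do. We need two more properties of $(\star)$, both of them numerical.

\begin{lem}\label{posstar}
If $d(E)>0$ and $\Delta(E)\geq0$, then $\xi(E)$ lies in the closed positive cone, and $E$ satisfies $(\star)$.
\end{lem}

\begin{proof}
Write $\xi=\xi(E)$ and $r=r(E)$. By \eqref{Deltaxi}, we have $\xi^2\geq\rho r^2$. The Hodge Index Theorem gives
$$ |H.\xi|\geq|r|H^2\sqrt{1+\beta^2}\geq|r\beta H^2|. $$
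Since $H.\xi+r\beta H^2=d(E)>0$, it follows that $H.\xi>0$. Finally, $\vol(\xi)\geq\xi^2\geq\rho r^2$.
\end{proof}

\begin{lem}\label{descend}
If $E$ satisfies $(\star)$ at $\sigma_{D,t_1H}$, then it does so at $\sigma_{D,t_0H}$ for all $0<t_0\leq t_1$.
\end{lem}

\begin{proof}
Let $\xi_t$ and $\rho_t$ be the data of $E$ at $\sigma_{D,tH}$, and let $r=r(E)$. The formula for the slope gives
$$ \xi_t=\xi_{t_1}-\frac{r^2H^2(t_1^2-t^2)}{2d(E)}\,H. $$
There is nothing to prove if $r=0$, so assume that $r\neq0$. The values $t\in[t_0,t_1]$ for which $\xi_t$ is pseudoeffective form an interval $[t_2,t_1]$. On this interval, Lemma \ref{monotone} shows that the negative part $N_t$ of $\xi_t$ satisfies $N_t^2\leq N_{t_1}^2\leq\Delta(E)$. By \eqref{Deltaxi},
$$ \vol(\xi_t)=\rho_tr^2+\Delta(E)-N_t^2\geq\rho_tr^2>0. $$
In particular, $\xi_{t_2}$ lies in the interior of the pseudoeffective cone. This forces $t_2=t_0$.
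\end{proof}

\begin{proof}[Proof of Theorem \ref{volthm}]
First let $D$ and $H$ be rational, so that the degree takes a discrete set of values. We show by induction on $d(E)>0$ that, for every $t_0>0$, a $\sigma_{D,t_0H}$-semistable object $E$ satisfies $(\star)$ at $\sigma_{D,t_0H}$.

Suppose that $E$ is $\sigma_{D,tH}$-stable for all $t\geq t_0$. By Lemma \ref{larget}, either $E$ is a torsion sheaf and $\xi(E)=c_1(E)$ is effective, or Lemma \ref{posstar} applies.

Otherwise, let $t_1\geq t_0$ be the smallest value at which $E$ is not stable. Then $E$ is semistable at $t_1$, and its Jordan--H\"older factors have smaller positive degree. They satisfy $(\star)$ at $t_1$ by induction, and hence so does $E$. Lemma \ref{descend} completes the induction.

Now let $D$ and $H$ be real. By passing to Jordan--H\"older factors, we may assume that $E$ is stable. It then remains stable of finite slope at all nearby rational pairs. The result follows because $(\star)$ is a closed condition.
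\end{proof}

\subsection{Sharpness}

\begin{pro}\label{sharp}
Consider the classes $\xi(E)/(|r(E)|\sqrt\rho)$, where $\sigma$ runs through $\stab$ and $E$ through the $\sigma$-semistable objects in the heart of nonzero rank and finite slope. Their closure is the set of all pseudoeffective classes of volume at least $1$.
\end{pro}

\begin{proof}
One inclusion is Theorem \ref{volthm}. By Zariski decomposition, a class of volume at least $1$ is a limit of classes
$$ \eta=\frac{A}{\sqrt{A^2}}+\sum_j\theta_jC_j, $$
with $A$ an integral ample class, $C_j$ integral curves and $\theta_j\geq0$. So it suffices to approximate such an $\eta$.

For a large integer $m$, put $H=mA-K_S/2$ and $D=-H$. By adjunction, $D.C_j\in C_j^2/2+\bZ$, so there is a line bundle $T_j$ on $C_j$ with $\ch_2^D(T_j)=0$. By Lemma \ref{torsionstable} and Remark \ref{Ostable}, the $T_j$ and $\cO_S$ are $\sigma_{D,H}$-stable of slope $0$. Let $k_j=\lfloor\theta_j\sqrt{H^2}\rfloor$. Then $E=\cO_S\oplus\bigoplus T_j^{\oplus k_j}$ is semistable, and
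$$ \frac{\xi(E)}{\sqrt\rho}=\frac{H+\sum k_jC_j}{\sqrt{H^2}} $$
tends to $\eta$ as $m\to\infty$.
\end{proof}

\section{The inequality for stable objects}\label{stable}

By adjunction, a negative curve $C$ is a $(-1)$-curve or a $(-2)$-curve exactly when $K_S.C\leq0$. The two parts of Theorem \ref{mainthm} therefore correspond to the sign of $K_S$ on negative curves. We write $\tau F=F\otimes\cO_S(K_S)$, so that Serre duality reads
$$ \ext^i(F,G)=\ext^{2-i}(G,\tau F)=\ext^{2-i}(\tau^{-1}G,F). $$

\subsection{Surfaces with only $(-1)$-curves and $(-2)$-curves}

In this subsection, we assume that $K_S.C\leq0$ for every negative curve $C$. Fix rational classes $D_0$ and $H$, with $H$ ample, and let
$$ \Omega=\{\sigma_{D,tH}\mid D.H=D_0.H,\ t>0\}. $$
This family is connected, and all of its members have the same heart $\cA$. The degree $d=H.\ch_1^D$ does not depend on $D$, and it takes a discrete set of values.

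\begin{pro}\label{induction}
Let $\sigma=\sigma_{D,tH}\in\Omega$, and let $E\in\cA$ have $d(E)>0$ and $\Delta(E)<0$.
\begin{itemize}
\item[$(1)$] If $E$ is $\sigma$-stable, then it is a $\nu_D$-stable sheaf supported on negative curves.
\item[$(2)$] If $E$ is a $\nu_D$-stable sheaf of dimension one, then it is $\sigma$-stable.
\end{itemize}
\end{pro}

We prove the two statements together by induction on the degree, using two lemmas.
\begin{itemize}
\item The first describes the effect of $\tau$ on the sheaves in the proposition.
\item The second removes these sheaves from the top and the bottom of an object on a wall without increasing $\Delta$.
\end{itemize}

\begin{lem}\label{twist}
Let $T$ be a $\nu$-stable sheaf supported on negative curves, with $\Delta(T)<0$. Then $\Delta(T)\geq-2$, and one of the following holds.
\begin{itemize}
\item[$(a)$] $K_S.c_1(T)=0$, and $\tau T$ and $\tau^{-1}T$ are $\nu$-stable with the same Chern character as $T$.
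\item[$(b)$] $K_S.c_1(T)<0$, and $\tau T$ $($resp.\ $\tau^{-1}T)$ is an iterated extension of $\nu$-stable sheaves with $\Delta<0$ and $\nu<\nu(T)$ $($resp.\ $\nu>\nu(T))$.
\end{itemize}
\end{lem}

\begin{proof}
Every sheaf $F$ of dimension one that is supported on negative curves satisfies
\begin{equation}\label{nutau}
\nu(\tau F)=\nu(F)+\frac{K_S.c_1(F)}{d(F)}\leq\nu(F).
\end{equation}
If $K_S.c_1(T)=0$, then $K_S$ has degree $0$ on each component of the support. This gives $(a)$, and also $-\Delta(T)=\chi(T,T)\leq\hom(T,T)+\hom(T,\tau T)\leq2$.

Suppose that $K_S.c_1(T)<0$. By \eqref{nutau}, all nonzero subsheaves of $\tau T$ have $\nu<\nu(T)$, and all one-dimensional quotients of $\tau^{-1}T$ have $\nu>\nu(T)$. In particular, $\Hom(T,\tau T)=0$. Hence
$$ 0<-\Delta(T)=1-\ext^1(T,T), $$
so $\Delta(T)=-1$ and $\Ext^1(T,T)=0$. It now suffices to apply the following claim to $M=\tau^{\pm1}T$.

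\emph{A pure one-dimensional sheaf $M$ supported on negative curves, with $\Ext^1(M,M)=0$, has a filtration whose factors are $\nu$-stable, have $\Delta<0$, and have non-increasing slopes.}

We use induction on $d(M)$. Let $T_0$ be a $\nu$-stable subsheaf of maximal slope $\nu_0$. Let $A\su M$ be maximal among the subsheaves that are iterated extensions of $\nu$-stable sheaves with Chern character $\ch(T_0)$, and put $M'=M/A$. Then $M'$ is pure or zero, and its nonzero subsheaves have $\nu\leq\nu_0$.

Let $T_1$ be a factor of $A$. A nonzero map $T_1\to M'$ would be injective, contrary to the maximality of $A$. If a map $T_1\to\tau M'$ had image $I\neq0$, then
$$ \nu_0\leq\nu(I)\leq\nu(\tau^{-1}I)\leq\nu_0. $$
This would give $I=T_1$ and $K_S.c_1(T_1)=0$. Then $\tau^{-1}T_1\su M'$ would be $\nu$-stable with Chern character $\ch(T_0)$, which is again contrary to maximality. We conclude that $\Hom(A,M')=0$ and $\Ext^2(M',A)=0$.

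Under these two vanishings, Mukai's Lemma (\cite[Proposition 2.7]{Mukai}, \cite[Section 2]{KO}) states that
$$ \ext^1(A,A)+\ext^1(M',M')\leq\ext^1(M,M)=0. $$
Hence $-\Delta(A)=\chi(A,A)>0$, so $\Delta(T_0)<0$, and the induction hypothesis applies to $M'$.
\end{proof}

For the second lemma, let $\cP$ be the category of semistable objects of a fixed finite slope for some $\sigma\in\Omega$. Let $\cN\su\cP$ be the extension closure of a collection of simple objects that are sheaves of dimension one. Assume that each of these sheaves $T$ is of one of two types.
\begin{description}
\item[Type $(a)$.] The sheaves $\tau T$ and $\tau^{-1}T$ belong to the collection, are again of type $(a)$, and have the same Chern character as $T$.
\item[Type $(b)$.] $\Hom(F,\tau T)=0=\Hom(\tau^{-1}T,F)$ for all $F\in\cP$.
\end{description}
Arguing on composition factors, we see that for $F\in\cP$,
\begin{equation}\label{vanish}
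\begin{aligned}
\Hom(F,\cN)=0\ &\Longrightarrow\ \Hom(F,\tau\cN)=0,\\
\Hom(\cN,F)=0\ &\Longrightarrow\ \Hom(\tau^{-1}\cN,F)=0.
\end{aligned}
\end{equation}
For $A\in\cN$, the sheaves $A$ and $\tau^{\pm1}A$ lie in $\cA$. By Serre duality, the groups $\Ext^i(A,F)$ and $\Ext^i(F,A)$ therefore vanish unless $0\leq i\leq2$.

\begin{lem}\label{core}
Let $E\in\cP$ be stable for some $\sigma'\in\Omega$, and suppose that $E\notin\cN$. Then $E$ has a nonzero subquotient $E''$ in $\cP$ such that
$$ \Hom(\cN,E'')=0=\Hom(E'',\cN)\quad\text{and}\quad\Delta(E'')\leq\Delta(E). $$
\end{lem}

\begin{proof}
Let $Q$ be the largest quotient of $E$ in $\cN$, with kernel $E'\neq0$. Let $A$ be the largest subobject of $E'$ in $\cN$, with quotient $E''$. Then $\Hom(E',\cN)=0$. It follows that $E''$ is nonzero and has the two vanishing properties. The objects $E$, $E'$ and $E''$ have the same rank. By \eqref{RR1}, it is enough to prove that
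$$ \chi(E,E)\leq\chi(E',E')\leq\chi(E'',E''). $$

We first show that
\begin{equation}\label{twovanish}
\Hom(Q,E)=0=\Hom(\tau^{-1}Q,E).
\end{equation}
A nonzero map $Q\to E$ would give a nonzero endomorphism of $E$ that is not invertible, and a stable object has none. For the second equality, let $\cN_0\su\cN$ be generated by the sheaves of type $(a)$. Then $\tau$ is an exact autoequivalence of $\cN_0$ that preserves Chern characters. Let $E_0$ be the largest subobject of $E$ in $\cN_0$. We have $\Hom(\tau^{-1}T,E/E_0)=0$ for $T$ of either type. So a nonzero map $\tau^{-1}Q\to E$ factors through $E_0$, and it yields a nonzero map $Q\to\tau E_0$. The image $I\in\cN_0$ of this map is a proper quotient of $E$, while $\tau^{-1}I$ is a proper subobject of $E$ with the same Chern character. This contradicts the $\sigma'$-stability of $E$, and \eqref{twovanish} follows.

Now
$$ \chi(E,E)-\chi(E',E')=\chi(Q,E)+\chi(E',Q). $$
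By \eqref{vanish}, we have $\Hom(E',\tau Q)=0$. Together with \eqref{twovanish}, this gives
$$ \chi(Q,E)\leq\ext^2(Q,E)=\hom(E,\tau Q)=\hom(Q,\tau Q). $$
The groups $\Hom(E',Q)$ and $\Hom(\tau^{-1}Q,E')$ vanish, and \eqref{twovanish} shows that $\Hom(\tau^{-1}Q,Q)$ injects into $\Ext^1(\tau^{-1}Q,E')$. Thus
$$ \chi(E',Q)=-\ext^1(\tau^{-1}Q,E')\leq-\hom(Q,\tau Q). $$
Adding the two estimates gives $\chi(E,E)\leq\chi(E',E')$.

Similarly,
$$ \chi(E',E')-\chi(E'',E'')=\chi(E',A)+\chi(A,E''). $$
Since $\Hom(E',A)$ and $\Hom(\tau^{-1}A,E'')$ vanish,
$$ \chi(E',A)\leq\hom(\tau^{-1}A,E')=\hom(A,\tau A). $$
Since $\Hom(A,E'')$, $\Hom(E'',\tau A)$ and $\Hom(E',\tau A)$ vanish,
$$ \chi(A,E'')=-\ext^1(E'',\tau A)\leq-\hom(A,\tau A). $$
Adding these gives $\chi(E',E')\leq\chi(E'',E'')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{induction}]
Let $n=d(E)$, and assume both statements throughout $\Omega$ in degrees less than $n$. We begin with a claim about walls.

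\emph{Suppose that $E$ is stable somewhere in $\Omega$, and is semistable but not stable at $\sigma_1\in\Omega$. Then all its Jordan--H\"older factors at $\sigma_1$ are sheaves supported on negative curves.}

Let $\cP$ be the category of $\sigma_1$-semistable objects with the slope of $E$. Let $\cN\su\cP$ be generated by the simple objects with $d<n$ and $\Delta<0$. By the induction hypothesis (1), these are $\nu$-stable sheaves supported on negative curves. By the induction hypothesis (2), the $\nu$-stable sheaves that Lemma \ref{twist} produces from them are $\sigma_1$-stable. So cases $(a)$ and $(b)$ of that lemma give generators of types $(a)$ and $(b)$, respectively.

We must show that $E\in\cN$. Suppose not, and let $E''$ be as in Lemma \ref{core}, so that $\Delta(E'')<0$. For $T\in\cN$, both $\chi(E'',T)$ and $\chi(T,E'')$ are at most $0$ by \eqref{vanish}. Adding the two formulas in \eqref{RR2}, we find that
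\begin{equation}\label{nonneg}
\xi(E'').c_1(T)\geq0.
\end{equation}
Write $\xi(E'')=w+\gamma$, where $\gamma$ is the contribution of the Jordan--H\"older factors in $\cN$, and $w$ is that of the other factors. Then $\gamma$ is effective or zero. The other factors have degree less than $n$, so they have $\Delta\geq0$. By Lemma \ref{posstar}, \eqref{Deltaxi} and superadditivity, $w$ lies in the closed positive cone and $w^2\geq\rho\,r(E'')^2$. Now
$$ \xi(E'')^2-w^2=2\,\xi(E'').\gamma-\gamma^2=2\,w.\gamma+\gamma^2. $$
If $\gamma^2\leq0$, the middle expression is nonnegative by \eqref{nonneg}. If $\gamma^2>0$, then $\gamma$ lies in the closed positive cone, and the last expression is nonnegative. In both cases $\Delta(E'')\geq0$ by \eqref{Deltaxi}. This contradiction proves the claim.

(1) The locus in $\Omega$ where $E$ is stable is open and nonempty. If it has a boundary point, the claim shows that $E$ is a sheaf supported on negative curves.

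Otherwise $E$ is stable on all of $\Omega$. By Lemma \ref{larget}, it is a sheaf of dimension one, and it is $\nu_{D'}$-stable whenever $D'.H=D_0.H$. Since $c_1(E)^2<0$, its support contains a negative curve $C$. Let $F\neq0$ be the largest subsheaf of $E$ supported on $C$, and suppose that $F\neq E$. Then $c_1(E/F)$ is a nonzero effective divisor that meets $C$ nonnegatively, so it is not proportional to $C$. Hence
$$ \delta=\frac{c_1(F)}{d(F)}-\frac{c_1(E)}{d(E)} $$
is a nonzero class orthogonal to $H$, and $\delta^2<0$. For $D'=D_0+\lambda\delta$ with $\lambda\gg0$, we get $\nu_{D'}(F)>\nu_{D'}(E)$, a contradiction. So $E$ is supported on $C$.

In either case $E$ is $\nu_D$-stable, because it is $\sigma$-stable.

(2) By Lemma \ref{torsionstable}, $E$ is $\sigma_{D,t'H}$-stable for $t'\gg0$. If it were not stable for all $t'>0$, the claim would apply at a boundary value of $t'$. It would give a proper subsheaf of $E$ with the same value of $\nu_D$, which is impossible.
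\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(1)]
Let $E$ be $\sigma_{D,H}$-stable with $\Delta(E)<0$. Then $r(E)$ and $c_1(E)$ are not both zero. Since stability is open, we may perturb $D$ and $H$ so that they are rational and $d(E)\neq0$. After a shift, $E$ lies in $\cA$. Proposition \ref{induction}(1) shows that $E$ is a $\nu$-stable sheaf supported on negative curves, and Lemma \ref{twist} gives $\Delta(E)\geq-2$.
\end{proof}

\subsection{Surfaces with other negative curves}

The proof of Theorem \ref{mainthm}(2) lowers the discriminant of a stable bundle by attaching torsion along a negative curve. We first give the smallest example.

\begin{remark}
Let $C\su\bF_3$ be the negative section. Choose a rational ample class $H$ with $H.C=1/2$ and $H^2$ large. By Lemma \ref{torsionstable} and Remark \ref{Ostable}, the sheaves $\cO_C(-2)$ and $\cO_S$ are $\sigma_{-H,H}$-stable of slope $0$. By Lemma \ref{extension}, the nonsplit extension
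$$ 0\to\cO_C(-2)\to E\to\cO_S\to0 $$
is stable nearby. Its twist $E(-C)$ has Chern character $(1,0,1)$. On the wall we have $\xi(E)=H+C$, and Theorem \ref{volthm} reads $-2\geq-25/12$.
\end{remark}

In general, we attach many line bundles on the negative curve to bring $\Delta$ near the desired value, and one line bundle on an ample curve to reach that value exactly.

\begin{proof}[Proof of Theorem \ref{mainthm}(2)]
Let $C$ be a negative curve with $K_S.C>0$, and put $e=-C^2$. By adjunction, either $p_a(C)\geq1$ or $e\geq3$. After a shift, we may assume that $v$ has rank $r>0$. Let $c$ be its first Chern class.

\emph{Step 1: the bundle and the ample curve.}
Fix a very ample $H_0$ and a $\mu_{H_0}$-stable vector bundle $V$ of rank $r$ with $c_1(V)=c$. Such a bundle exists for every rank and determinant \cite[Theorem 5.2.5]{HL}.

For $j\gg0$, the classes $H_\pm=jH_0\pm C$ are ample, and $V$ is slope-stable for both. Indeed, write $H_\pm=(j-j_0)H_0+(j_0H_0\pm C)$ with $j_0H_0\pm C$ ample. The slopes of subsheaves of $V$ are bounded above for $j_0H_0\pm C$, while subsheaves of smaller rank have $\mu_{H_0}$ bounded away from $\mu_{H_0}(V)$.

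Let $\cK$ be the two-dimensional cone spanned by $H_+$ and $H_-$. For $H=a_+H_++a_-H_-$ in $\cK$, the left-hand side of \eqref{gap} is at least $2(a_++a_-)$. So \eqref{gap} holds for all sufficiently large $H\in\cK$.

A class $\eta$ in the plane spanned by $H_0$ and $C$ is determined by $\eta.C$ and $\eta.H_0$. Put $h=H_0.C$. Since $H_0/h$ is interior to $\cK$, we can fix an integer $m>0$ such that, in this plane,
\begin{equation}\label{incone}
\eta.C=1\ \text{ and }\ \frac{H_0^2}{h}\leq\eta.H_0\leq\frac{H_0^2}{h}+\frac2m
\quad\Longrightarrow\quad\eta\in\cK.
\end{equation}
Fix a smooth connected curve $\Gamma\in|mrH_0|$, and put $\lambda=H_0.\Gamma/h$.

\emph{Step 2: the Chern character.}
Let $T$ be a line bundle on $C$ of very negative degree, so that
$$ x:=c.C-r\ch_2(T) $$
is large. The error terms below refer to $x\to\infty$. Define
$$ q(k)=\Delta(v)-\Delta(V)-2kx-(kC+\Gamma)^2. $$
Up to a constant independent of $x$ and $k$, this equals $ek^2-2k(x+C.\Gamma)$. Let $k$ be the least positive multiple of $r$ with $q(k)\geq2\lambda x$. Then
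$$ k=\frac{2x}{e}+O(1)\quad\text{and}\quad q(k)-q(k-r)=2rx+O(1). $$
For large $x$, the number $y=q(k)/2$ therefore satisfies
\begin{equation}\label{ybound}
\lambda x\leq y\leq(\lambda+2r)x.
\end{equation}

Let $L$ be the line bundle of class $(k/r)C+mH_0=(kC+\Gamma)/r$. For a line bundle $T'$ on $\Gamma$, put
$$ u=\ch(V)+k\ch(T)+\ch(T'). $$
The class $u\cdot\ch(L^{-1})$ has rank $r$ and first Chern class $c$, so it differs from $v$ by an integer multiple of the class of a point. We choose the degree of $T'$ so that the two classes are equal. Expanding the equation $\Delta(u)=\Delta(v)$ then gives
$$ c.\Gamma-r\ch_2(T')=y. $$

\emph{Step 3: the wall.}
Let $\xi$ be the rational class in the plane of $H_0$ and $C$ with $\xi.C=x$ and $\xi.\Gamma=y$. By \eqref{incone} and \eqref{ybound}, the class $\xi/x$ stays in a compact subset of $\cK\setminus\{0\}$. Put
$$ D=\frac{c-\xi}{r},\qquad\rho=\frac{\xi^2-\Delta(V)}{r^2},\qquad H=\sqrt{\frac{\rho}{\xi^2}}\;\xi. $$
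Then $D$ and $H^2=\rho$ are rational. The class $H$ lies in $\cK$ and grows linearly with $x$. By construction,
$$ \ch_1^D(V)=\xi,\qquad\ch_2^D(V)=\frac{r\rho}{2},\qquad\ch_2^D(T)=\ch_2^D(T')=0. $$
So $V$, $T$ and $T'$ have slope $0$ at $\sigma_{D,H}$. For large $x$, they are stable by Lemmas \ref{bundlestable} and \ref{torsionstable}. The same holds for every line bundle on $C$ of the same degree as $T$.

\emph{Step 4: the extension.}
For large $x$, formula \eqref{RR2} gives
$$ \ext^1(V,T)\geq x+\frac r2K_S.C>x
\quad\text{and}\quad
\ext^1(V,T')\geq y+\frac r2K_S.\Gamma>0. $$
If $p_a(C)\geq1$, take $T_1,\ldots,T_k$ to be pairwise non-isomorphic line bundles on $C$ of the same degree as $T$. Otherwise $e\geq3$, so that $k<x$ for large $x$, and we take $T_1=\cdots=T_k=T$.

In both cases, Lemma \ref{extension} applies to $V$ and $T_1,\ldots,T_k,T'$. It gives a sheaf $E$ with $\ch(E)=u$ that is $\sigma_{D,tH}$-stable for some $t<1$. Then $E\otimes L^{-1}$ has Chern character $v$ and is $\sigma_{D-L,tH}$-stable.
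\end{proof}

\end{document}
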